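# A short proof of the irreducibility of Severi varieties on K3 surfaces of Picard rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(S,L)$ be a polarized K3 surface of genus $p$ with $\operatorname{Pic}(S)=\mathbf Z[L]$. Ciliberto and Dedieu proved that the Severi variety of $\delta$-nodal curves in $|L|$ is irreducible if $p\ge 11$ and $p\ge 4\delta-3$. We give a short proof from textbook facts, valid in the larger range $p\ge 7$, $p\ge 3\delta$. One tangent space computation shows that the scheme of curves with $\delta$ marked singular points is normal. This scheme is also connected, hence irreducible.

## 1. Introduction

We work over $\mathbf C$. For a line bundle $L$ on a smooth projective surface $S$, the *Severi variety* $V^{L,\delta}\subset |L|$ is the locally closed set of curves with exactly $\delta$ nodes and no other singularity. The bundle $L$ is *$m$-very ample* if $H^0(L)\to H^0(L|_Z)$ is surjective for every finite subscheme $Z\subset S$ of length at most $m+1$.

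**Theorem A.** *Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\mathbf Z[L]$, where $L$ is ample and $L^2=2p-2$. If $p\ge7$ and $0\le 3\delta\le p$, then $V^{L,\delta}$ is non-empty and irreducible of dimension $p-\delta$.*

This contains the theorem of Ciliberto and Dedieu [CD, Theorem 1]. Indeed, their hypotheses $p\ge 11$ and $4\delta-3\le p$ give $3\delta\le \frac34(p+3)\le p$.

We deduce Theorem A from a criterion valid on any surface.

**Theorem B.** *Let $L$ be a line bundle on a smooth connected projective surface $S$, let $N=\dim|L|$, and let $\delta\ge0$. Assume that*

* *(a) every member of $|L|$ is reduced;*
* *(b) $L$ is $(\delta+1)$-very ample;*
* *(c) $N\ge 3\delta$.*

*Then $V^{L,\delta}$ is non-empty and irreducible of dimension $N-\delta$.*

### Previous results

For K3 surfaces with $\operatorname{Pic}(S)=\mathbf Z[L]$, Keilen [Kei] proved irreducibility for $\delta$ up to roughly $12p/121$, and Kemeny [Kem] proved it for $p\ge 6\delta-1$.

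Ciliberto and Dedieu [CD] reached $p\ge 4\delta-3$ for $p\ge 11$. Their proof uses the classification of weakly defective surfaces, the density of nodal curves in equigeneric families, and three Brill–Noether theorems for singular curves on K3 surfaces. It also requires a case analysis of curves with extra nodes, cusps, tacnodes and ramphoid cusps.

Ballico [Ba] later gave a short proof that, on any surface, $V^{L,\delta}$ is irreducible or empty if $L$ is very ample and $(2\delta-1)$-spanned. (Spannedness is very ampleness tested only on curvilinear subschemes.) Dedieu [De] added non-emptiness. On our K3 surfaces this criterion requires $p\ge4\delta-1$, so it does not recover the theorem of [CD], as Ballico notes.

For a *general* primitively polarized K3 surface of genus $p\ge5$, the preprint of Bruno and Lelli-Chiesa [BL] obtains the much larger range $\delta\le p-4$, by degeneration to Halphen surfaces and stable maps to expanded degenerations. That statement does not cover every surface of Picard rank one.

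### What is new

The new contributions are Theorem B, its proof, and the resulting range $p\ge 3\delta$ on every K3 surface of Picard rank one and genus at least $7$.

The arguments of [Kem], [CD] and [Ba] all need control over the sets of $\delta$ double points that impose dependent conditions on $|L|$. We need none: the curves singular at $\delta$ given points form a non-empty projective space, which is connected whatever its dimension. We also use no degeneration, no Brill–Noether theorem and no classification of singularities. The tools are generic smoothness, Serre's normality criterion, Serre duality and Riemann–Roch.

Several ideas come from earlier work. The incidence scheme below is classical. Bruno and Lelli-Chiesa use the Cohen–Macaulay property of a version of it over the Hilbert scheme to reduce irreducibility to connectedness and an analysis in codimension one. Bounding families of singular curves by applying very ampleness to their tangent spaces is the method of Göttsche and of Kool, Shende and Thomas [KST, Proposition 2.1]. Lemma 2 below is a special case of a theorem of Knutsen [Kn, Theorem 1.1]. We prove it in full by the vector bundle method of Mukai, Lazarsfeld and Reider.

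## 2. Proof of Theorem B

For $n\ge 0$, let $U_n\subset S^n$ be the open set of $n$-tuples of distinct points. Consider the closed subscheme
$$
X_n=\bigl\{(x_1,\dots,x_n,[s]) \;:\; s(x_i)=0,\ ds(x_i)=0 \text{ for all } i\bigr\}\subset U_n\times|L| .
$$
It is the zero scheme of the $1$-jets of $s$ at the points $x_i$. Thus it is locally defined by $3n$ equations in a smooth variety of dimension $2n+N$, and

$$
\text{every irreducible component of } X_n \text{ has dimension at least } N-n. \tag{1}
$$

Let $\pi\colon X_n\to|L|$ be the projection, and let $d_z\pi\colon T_zX_n\to T_{\pi(z)}|L|$ be its differential on the Zariski tangent space at a point $z$. By (a), each member of $|L|$ has finitely many singular points, so $\pi$ has finite fibres.

If $Y\subset X_n$ is an integral closed subscheme, then $Y\to\overline{\pi(Y)}$ is therefore étale on a dense open set, by generic smoothness [Ha, III.10.5]. Hence, for general $z\in Y$,

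$$
d_z\pi \text{ is injective on } T_zY, \qquad\text{and so}\qquad \dim Y\le \operatorname{rank} d_z\pi. \tag{2}
$$

Given $z=(x_1,\dots,x_n,[s])\in X_n$, choose local coordinates and a trivialization of $L$ near each $x_i$. Let $H_i$ be the $2\times2$ Hessian matrix of $s$ at $x_i$, and put
$$
k(z)=\sum_{i=1}^n \dim\ker H_i .
$$
The function $k$ is independent of these choices and upper semicontinuous. It vanishes exactly when all the $x_i$ are nodes of the curve $\{s=0\}$.

**Lemma 1.** *For every $z\in X_n$,*
$$
\dim\ker d_z\pi=k(z)
\qquad\text{and}\qquad
\operatorname{rank} d_z\pi\le N-\min\{\,n+k(z),\ \delta+2\,\}.
$$

*Proof.* A tangent vector to $U_n\times|L|$ at $z$ consists of vectors $w_i\in T_{x_i}S$ and a section $t\in H^0(L)$ taken modulo $s$. It is tangent to $X_n$ if and only if $s+\varepsilon t$ and its two partial derivatives vanish at each $x_i+\varepsilon w_i$, where $\varepsilon^2=0$. As $s$ and its gradient $\nabla s$ vanish at $x_i$, this means
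$$
t(x_i)=0,\qquad \nabla t(x_i)+H_iw_i=0\qquad (i=1,\dots,n). \tag{3}
$$
The map $d_z\pi$ sends this tangent vector to the class of $t$. Setting $t=0$ gives $\ker d_z\pi=\bigoplus_i\ker H_i$, which is the first assertion.

Let $\mathfrak m_i\subset\mathcal O_{S,x_i}$ be the maximal ideal, and put
$$
J_i=\{f\in\mathfrak m_i : \nabla f(x_i)\in\operatorname{im}H_i\}.
$$
This vector space lies between $\mathfrak m_i^2$ and $\mathfrak m_i$, so it is an ideal. Its colength is $1+\dim\ker H_i$. The ideals $J_i$ thus define a subscheme $Z\subset S$ of length $n+k(z)$, and (3) shows that
$$
\operatorname{im}d_z\pi\subset H^0(L\otimes\mathcal I_Z)/\mathbf C s .
$$
A finite scheme has subschemes of every smaller length, so $Z$ contains one of length $\min\{n+k(z),\delta+2\}$. By (b), this subscheme imposes independent conditions on $H^0(L)$. The second assertion follows. ∎

Now put $X=X_\delta$.

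**Step 1: $X$ is normal, of pure dimension $N-\delta$.** Let $B\subset X$ be the closed set where $k\ge2$. At points of $B$, Lemma 1 gives $\operatorname{rank}d_z\pi\le N-\delta-2$. Applying (2) to the components of $B$, we get
$$
\dim B\le N-\delta-2 .
$$
At a point $z\in X\setminus B$, Lemma 1 gives
$$
\dim T_zX\le k(z)+\bigl(N-\delta-k(z)\bigr)=N-\delta .
$$
Comparing these two bounds with (1), we see that $X\setminus B$ is dense in $X$ and smooth of dimension $N-\delta$.

So $X$ has pure codimension $3\delta$ in $U_\delta\times|L|$, and is a local complete intersection. Its singular locus lies in $B$, which has codimension at least $2$ in $X$. By Serre's criterion, a local complete intersection in a smooth variety is normal if it is regular in codimension one [Ha, II.8.23]. Hence $X$ is normal.

**Step 2: $X$ is irreducible.** The projection $X\to U_\delta$ is proper. Each fibre is a linear subspace of $|L|$ defined by $3\delta$ equations, so by (c) it is non-empty and connected. The base $U_\delta$ is irreducible, so $X$ is non-empty and connected. A connected normal scheme of finite type is integral. Thus $X$ is integral.

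**Step 3: the general point of $X$ is a $\delta$-nodal curve.** By (2) with $Y=X$ and by Lemma 1, a general $z\in X$ has $k(z)=0$. Its $\delta$ marked points are therefore nodes.

The curves with more than $\delta$ singular points form the set $\pi(X_{\delta+1})$. By Lemma 1, the rank of $d\pi$ is at most $N-\delta-1$ at every point of $X_{\delta+1}$. So (2) gives
$$
\dim X_{\delta+1}\le N-\delta-1 .
$$
On the other hand $\pi(X)$ has dimension $N-\delta$, since $\pi$ has finite fibres. Hence, for general $z\in X$, the curve $\pi(z)$ has no further singular point and belongs to $V^{L,\delta}$.

Finally, every $\delta$-nodal curve lies in $\pi(X)$, as one sees by ordering its nodes. So $V^{L,\delta}$ is a dense subset of the irreducible set $\pi(X)$. It is therefore non-empty and irreducible of dimension $N-\delta$. ∎

## 3. Proof of Theorem A

Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\mathbf Z[L]$, where $L$ is ample and $L^2=2p-2$.

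**Lemma 2.** *If $Z\subset S$ is a finite subscheme of length $d$ and $H^0(L)\to H^0(L|_Z)$ is not surjective, then $2d\ge p+2$.*

*Proof.* The hypothesis implies $H^1(L\otimes\mathcal I_Z)\ne0$. By Serre duality there is a non-split extension
$$
0\to\mathcal O_S\to E\to L\otimes\mathcal I_Z\to0. \tag{4}
$$
The sheaf $E$ is torsion-free of rank $2$, with $c_1(E)=L$ and $c_2(E)=d$.

We claim that every non-zero endomorphism of $E$ is injective. Otherwise its kernel and image are rank one subsheaves of $E$ whose first Chern classes add up to $L$. One of them, say $F$, then has $c_1(F)=aL$ with $a\ge1$. Such an $F$ cannot be contained in $\mathcal O_S$, so it maps injectively to $L\otimes\mathcal I_Z$. This forces $a=1$, and the quotient $Q=(L\otimes\mathcal I_Z)/F$ has finite length.

The inclusion $F\subset E$ splits the pull-back of (4) to $F$. Thus the class of (4) is killed by the second map in the exact sequence
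$$
\operatorname{Ext}^1(Q,\mathcal O_S)\to\operatorname{Ext}^1(L\otimes\mathcal I_Z,\mathcal O_S)\to\operatorname{Ext}^1(F,\mathcal O_S).
$$
But $\operatorname{Ext}^1(Q,\mathcal O_S)\cong H^1(Q)^\vee=0$. So (4) splits, a contradiction that proves the claim.

Hence $\operatorname{End}(E)$ is a finite-dimensional $\mathbf C$-algebra without zero divisors, and so equals $\mathbf C$. By Serre duality, $\operatorname{Ext}^2(E,E)$ is also one-dimensional. Riemann–Roch now gives
$$
2\ \ge\ \sum_{i=0}^2(-1)^i\dim\operatorname{Ext}^i(E,E)
=4\chi(\mathcal O_S)+c_1(E)^2-4c_2(E)=2p+6-4d ,
$$
that is, $2d\ge p+2$. ∎

Assume now that $p\ge7$ and $0\le3\delta\le p$. We check the hypotheses of Theorem B.

* (a) The class of every curve on $S$ is a positive multiple of $L$. So every member of $|L|$ is reduced and irreducible.
* (b) We have $p-2\delta\ge p/3>2$, so $2(\delta+2)<p+2$. By Lemma 2, $L$ is $(\delta+1)$-very ample.
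* (c) We have $N=\dim|L|=p\ge3\delta$.

Theorem B shows that $V^{L,\delta}$ is non-empty and irreducible of dimension $p-\delta$. This proves Theorem A, and with it the theorem of Ciliberto and Dedieu. ∎
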